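# Finite-difference eigenvalues of a membrane with reentrant corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** The five-point approximation of the Dirichlet Laplacian is considered on a polygon whose sides follow the lines or the diagonals of a square mesh. Every eigenvalue is shown to have a complete asymptotic expansion in powers of the mesh size $h$, with no logarithms. For the L-shaped membrane the powers are $h^{4/3},h^2,h^{8/3},h^{10/3},\dots$, as conjectured from computations. The leading coefficient is found in closed form. The main tool is a Sommerfeld integral on the dispersion torus of the lattice.

## NOTATIONS

| | |
|---|---|
| $\Omega$, $v$, $\omega_v$ | polygon, its corner, and the interior angle there |
| $r,\theta,\vartheta$ | polar coordinates at a corner; $\vartheta$ is counted from the first side |
| $\Delta_h$, $\lambda_h$ | five-point Laplacian (1), and an eigenvalue of $-\Delta_h$ |
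| $\mathcal N_v$ | the set $\{k\pi/\omega_v:\ k=1,2,\dots\}$ |
| $\mathcal E$ | exponents of the expansion, Subsection 2.1 |
| $\sigma_\nu$ | corner constant (2) |
| $\alpha$ | $e^{i\pi/4}$ |
| $q$, $\epsilon$ | modulus of the dispersion torus, and squared lattice wavenumber |
| $e_z(s)$ | lattice plane wave (6) |
| $b_\mu$ | Sommerfeld integral (9) |
| $U_{\nu,j}$, $P_{\nu,j,\delta}$ | corner modes and their far-field terms, (14), (16) |
| $\psi_\nu$ | Bessel mode (18) |
| $D_k$, $\mathcal D_h$ | Taylor expansion of $\Delta_h$, (15) |
| $\Lambda$, $\mathbf u_\gamma$, $\mathbf V_\beta$ | eigenvalue series, outer terms, inner terms |

## 1. Introduction

A membrane occupies a polygon and is fixed along its boundary. Its Laplacian is replaced by the five-point operator with mesh size $h$. We ask how the computed eigenvalues $\lambda_h$ approach the true ones.

For convex polygons with sides along the mesh lines and diagonals, Forsythe [2] found an error of order $h^2$, with approach from below. For a reentrant angle $\omega$, Forsythe and Wasow [3] predicted the order $h^{2\pi/\omega}$, with approach from above. Bramble and Hubbard [4] proved error bounds for such domains. Blum and Rannacher [5] isolated the leading fractional powers for linear finite elements, with non-explicit coefficients.

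Richardson extrapolation of high order needs the whole series. Donnelly [6] conjectured its first terms for the L-shaped membrane. Amore, Boyd, Fernández and Rösler [7] inferred the exponents $4/3,2,8/3,10/3,\dots$ from high-precision computations and extrapolated with them. To our knowledge, no complete expansion has been proved, and the leading coefficient at a reentrant right angle has not been known in closed form. Both questions are settled here, for all polygons with sides along the mesh lines and diagonals.

The key idea is taken from Shanin and Korolkov [1], who study diffraction by one infinite lattice corner. They unfold the corner into a branched lattice and represent the field by a Sommerfeld integral on a covering of the dispersion torus. We apply this integral to a different transformant and obtain exact lattice analogs of the Bessel modes of a corner.

Other ingredients also have a history. Contour integrals of discrete exponentials were used by Kenyon [8]. Dubédat [9] inserted fractional powers in them and found a two-term far field of the kind that appears in (12) at zero frequency. Elliptic plane waves appear in [10], and elliptic Fourier modes for lattice angles in [11]. The positive harmonic function of the three-quarter plane was studied in [12]. The matching of inner and outer series is classical [13].

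In **Section 2** the problem and the results are stated. In **Section 3** the corner modes are built. In **Section 4** they are matched with an outer series, which gives the complete expansion. In **Section 5** the first coefficients are computed, and in **Section 6** the corner constants are checked on examples. The **Appendices** contain two technical proofs.

Only the Dirichlet condition and the five-point scheme are treated. The series are asymptotic, and their convergence is not claimed.

## 2. The eigenvalue problem on a lattice polygon

### 2.1. Problem formulation

Let $\Omega\subset\mathbb C$ be a bounded connected open polygon. Its vertices have integer coordinates, and each side is parallel to an axis or a diagonal. Holes and slits are allowed. The two banks of a slit count as different sides.

Near a corner $v$, write $z-v=re^{i\theta}$. There $\Omega$ is the sector $\theta_v<\theta<\theta_v+\omega_v$, where $\theta_v$ and $\omega_v\le2\pi$ are multiples of $\pi/4$. Put $\vartheta=\theta-\theta_v$.

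Let $1/h$ be an integer. At the nodes of $h\mathbb Z^2$ lying in $\Omega$, set

$$\Delta_hu(z)=h^{-2}\,[u(z+h)+u(z-h)+u(z+ih)+u(z-ih)-4u(z)], \tag{1}$$

with $u=0$ on $\partial\Omega$. The norm is given by $\|u\|_h^2=h^2\sum u(z)^2$. The following fact is classical; see Appendix 2.

**Proposition 1.** *For each $k$, the $k$-th eigenvalue of $-\Delta_h$ tends to the $k$-th Dirichlet eigenvalue of $-\Delta$ as $h\to0$.*

Denote by $\mathcal E$ the set of all combinations of the numbers $2$ and $2\pi/\omega_v$ with nonnegative integer coefficients. It is a discrete set of rational numbers. Put

$$\sigma_\nu=8^{-\nu}\,\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}. \tag{2}$$

### 2.2. The main results

Let $\lambda$ be a Dirichlet eigenvalue of $\Omega$ of multiplicity $d$. By Proposition 1, exactly $d$ eigenvalues $\lambda_h$ tend to it.

**Theorem 1.** *a) If $d=1$, there are real numbers $\Lambda_\gamma$ such that, for every $M$,*

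$$\lambda_h=\lambda+\sum_{\gamma\in\mathcal E,\ 0<\gamma<M}\Lambda_\gamma h^\gamma+O(h^M).$$

*b) If $d>1$, every symmetric polynomial of the $d$ eigenvalues has a complete expansion with exponents in $\mathcal E$. Each eigenvalue has a complete expansion in integer powers of some root of $h$.*

**Theorem 2.** *Let the largest angle of $\Omega$ be $\omega>\pi$, and put $\nu=\pi/\omega$. Let $\lambda$ be simple, with eigenfunction $u$ normalized in $L^2$. At each corner of angle $\omega$, define $c_v$ by $u=c_vr^\nu\sin\nu\vartheta+o(r^\nu)$. Then*

$$\lambda_h=\lambda+\pi\sigma_\nu\,h^{2\nu}\sum_{\omega_v=\omega}c_v^2+o(h^{2\nu}). \tag{3}$$

*For the lowest eigenvalue the coefficient is strictly positive. If $d>1$, the sum in (3) is replaced by the $d$ eigenvalues of the quadratic form $\sum c_v(u)^2$ on the eigenspace.*

**Theorem 3.** *Let all sides be parallel to the axes, with no slits. Let $\lambda$ be simple, with normalized eigenfunction $u$. Then the positive exponents in $\mathcal E$ are among the numbers $2k/3$, $k\ge2$, and*

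$$\lambda_h=\lambda+\frac{\pi^2h^{4/3}}{3\sqrt3\,\Gamma(1/3)^2}\sum_vc_v^2-\frac{h^2}{12}\lim_{\rho\to0}\int_{\Omega_\rho}u\,(u_{xxxx}+u_{yyyy})+O(h^{8/3}). \tag{4}$$

*The sum is over the reentrant corners, and $\Omega_\rho$ is $\Omega$ without the discs of radius $\rho$ centered at the corners.*

*Moreover, let $u_h$ be the discrete eigenvector with $\|u_h\|_h=1$. For each reentrant corner, let $z_v$ be either of the two nodes of $\Omega$ at distance $h$ from $v$. Then*

$$\lambda=\lambda_h-\frac{\sqrt3}{4}\sum_vu_h(z_v)^2+O(h^2). \tag{5}$$

**Remark.** Formula (5) restores second-order accuracy using a single mesh. It is related in spirit to the corner corrections of [14, 15], but it leaves the scheme unchanged.

## 3. The Sommerfeld integral for a lattice corner

In this section $h=1$, the corner is at the origin, and $z=m+in$ is a node.

### 3.1. Plane waves and the dispersion torus

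For small $q$, put

$$E(s)=\frac{1+s}{1-s}\prod_{j\ge1}\frac{(1+q^js)(1+q^j/s)}{(1-q^js)(1-q^j/s)}.$$

The product gives $E(-s)=1/E(s)$, $E(qs)=E(1/s)=-E(s)$ and $E(\pm i)=\pm i$. Define

$$e_z(s)=E(\alpha s)^{m+n}E(\bar\alpha s)^{m-n}. \tag{6}$$

For real $q$ it follows that

$$e_z(qs)=e_z(s),\qquad e_{iz}(s)=e_z(is),\qquad e_{\bar z}(s)=e_z(1/s)=\overline{e_z(\bar s)}. \tag{7}$$

Let $e_z^0$ be the function (6) at $q=0$. Put $p_k=(m+n)\alpha^k+(m-n)\bar\alpha^k$, so that $p_1=\sqrt2\,z$, $p_3=-\sqrt2\,\bar z$ and $p_{k+4}=-p_k$. Taking logarithms of the factors, we get

$$e_z^0=\exp\sum_{k\ \rm odd}\frac2k\,p_ks^k,\qquad
e_z=e_z^0\,\exp\sum_{k\ \rm odd}\frac{2q^k\,(p_ks^k+\bar p_ks^{-k})}{k\,(1-q^k)}. \tag{8}$$

The sums run over positive $k$. The first formula holds for $|s|<1$, and the second for $|q|<|s|<|q|^{-1}$.

**Proposition 2.** *As a function of $z$, the wave $e_z$ obeys $(\Delta_1+\epsilon)e_z=0$. Here $\epsilon=-32q+O(q^2)$ is a real analytic function of $q$ that does not depend on $s$.*

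**Proof.** Put $E_1=E(\alpha s)$ and $E_2=E(\bar\alpha s)$. The sum of the four neighboring values of $e_z$ is $e_z$ times

$$(E_1+E_1^{-1})(E_2+E_2^{-1}).$$

This product is invariant under $s\to qs$. The first factor has simple poles at $\alpha s\in\pm q^{\mathbb Z}$. At these points $E_2=\pm i$, so the second factor vanishes. The same holds with the factors exchanged. Thus the product is holomorphic on the torus $\mathbb C^*/q^{\mathbb Z}$ and equals a constant, which we call $4-\epsilon$. It is real for real $q$ by (7).

By (8), for $z=\pm1,\pm i$ the constant Laurent coefficient of $e_z$ is $1+8q+O(q^2)$. Summing gives $4-\epsilon=4+32q+O(q^2)$. $\square$

From now on $q$ is regarded as a function of $\epsilon$.

### 3.2. The integral on a branched lattice

Equip each node $z\ne0$ with a real argument $\theta$, so that the lattice branches at the origin. For small $q$, the poles of $e_z$ in the annulus $1/2\le|s|\le2$ lie among the points $\pm\alpha,\pm\bar\alpha$. By (6), they all obey ${\rm Re}(zs)>0$.

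Let $\mathcal C_z$ be the clockwise boundary of the slit annulus

$$1/2<|s|<2,\qquad|\arg s+\theta|<\pi.$$

For real $\mu$, define

$$b_\mu(z;\epsilon)=\frac{8^{-\mu/2}}{2\pi i}\int_{\mathcal C_z}e_z(s)\,s^{-\mu}\,\frac{ds}{s},\qquad b_\mu(0;\epsilon)=0. \tag{9}$$

**Proposition 3.** *The function $b_\mu$ is analytic in $\epsilon$ near zero.*

*a) It obeys $(\Delta_1+\epsilon)b_\mu=0$ at each node $z\neq0$ of the branched lattice.*

*b) If $\epsilon$ is real and $\theta$ is a multiple of $\pi/4$, then $e^{-i\mu\theta}b_\mu(z;\epsilon)$ is real.*

**Proof.** Analyticity follows from (8).

a) The argument of a nonzero neighbor $z'$ of $z$ differs from $\theta$ by at most $\pi/4$. So the poles of $e_{z'}$ lie in $|\arg s+\theta|<3\pi/4$, and $\mathcal C_{z'}$ can be replaced by $\mathcal C_z$. If $z'=0$, then $e_{z'}=1$ and the integral over $\mathcal C_z$ is zero. Thus all five values are given by one contour, and Proposition 2 applies under the integral.

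b) By (7), $b_\mu(iz)=e^{i\pi\mu/2}b_\mu(z)$ and $b_\mu(\bar z)=\overline{b_\mu(z)}$. On the ray $\theta=k\pi/4$ we have $z=i^k\bar z$. Hence $b_\mu(z)=e^{2i\mu\theta}\,\overline{b_\mu(z)}$. $\square$

The wave $e_1^0=(1+\sqrt2s+s^2)/(1-\sqrt2s+s^2)$ has two simple poles. Their residues give

$$b_\mu(1;0)=4\cdot8^{-\mu/2}\sin(\pi\mu/4). \tag{10}$$

**Remark.** For $\mu=2k/3$, the function $b_\mu$ lives on the three-sheeted lattice of [1]. The transformant $s^{-\mu}$ gains a cube root of unity along a cycle of the torus, as do the basis functions in [1]. It has no poles, since there is no incident wave.

### 3.3. The far field

Give $z$ and $\bar z$ degree $1$, and give $s$ degree $-1$. By (8), $\log e_z$ is a sum of real multiples of $\epsilon^js^kz$ and $\epsilon^js^k\bar z$. Here $k$ is odd, and $j\ge|k|$ when $k<0$.

Such a term has degree $2j-2l$, where $l=j+(k-1)/2\ge0$. The only terms with $l=0$ are $\sqrt8\,zs$ and $-\sqrt8\,\epsilon\bar z/(32s)$. Therefore, as a formal series,

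$$e_z(s)=e^{\sqrt8\,zs}\sum_{j,l\ge0}\epsilon^jg_{j,l}(z,s),$$

where $g_{j,l}$ is a real polynomial in $z,\bar z,s^{\pm1}$, homogeneous of degree $2j-2l$.

Let $\phi_{\mu,j,l}(z)$ be obtained from $g_{j,l}$ by the substitution

$$s^k\ \longmapsto\ 8^{-k/2}\,\frac{z^{\mu-k}}{\Gamma(\mu-k+1)}.$$

This is Hankel's loop integral of $8^{-\mu/2}e^{\sqrt8zs}s^{k-\mu-1}/(2\pi i)$. The function $\phi_{\mu,j,l}$ is homogeneous of degree $\mu+2j-2l$. In particular,

$$\phi_{\mu,j,0}=\frac{(-\bar z/4)^j\,z^{\mu+j}}{j!\,\Gamma(\mu+j+1)},\qquad
\phi_{\mu,0,1}=-\frac{\bar z\,z^{\mu-3}}{24\,\Gamma(\mu-2)}. \tag{11}$$

**Proposition 4.** *Let $b_{\mu,j}$ be the coefficient of $\epsilon^j$ in $b_\mu$. As $r\to\infty$, uniformly for bounded $\theta$,*

$$b_{\mu,j}(z)\sim\sum_{l\ge0}\phi_{\mu,j,l}(z)\;-\;8^{-\mu}\sum_{l\ge0}\overline{\phi_{-\mu,j,l}(z)}. \tag{12}$$

The proof is given in Appendix 1. For $j=0$, the leading terms of the two sums combine into

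$$\frac{e^{i\mu\theta}}{\Gamma(1+\mu)}\,\bigl(r^\mu-\sigma_\mu r^{-\mu}\bigr). \tag{13}$$

### 3.4. The corner modes

Fix a corner $v$ and $\nu\in\mathcal N_v$. On the nodes of its closed sector, put

$$U_{\nu,j}=\Gamma(1+\nu)\,{\rm Im}\bigl(e^{-i\nu\theta_v}b_{\nu,j}\bigr),\qquad U_{\nu,-1}=0. \tag{14}$$

By Proposition 3, these functions vanish on both sides of the sector, and $\Delta_1U_{\nu,j}=-U_{\nu,j-1}$ inside it. Introduce the Taylor expansion of $\Delta_h$:

$$\mathcal D_h=\sum_{k\ge1}h^{2k-2}D_k,\qquad D_k=\frac{2}{(2k)!}\,(\partial_x^{2k}+\partial_y^{2k}). \tag{15}$$

**Proposition 5.** *There is an expansion*

$$U_{\nu,j}\sim\sum_\delta P_{\nu,j,\delta}\quad(r\to\infty),\qquad\delta\in\{2l\}_{l\ge0}\cup\{2\nu+2l\}_{l\ge0}\subset\mathcal E. \tag{16}$$

*Each $P_{\nu,j,\delta}$ is homogeneous of degree $\nu+2j-\delta$, is smooth for $r>0$, and vanishes on the sides. As formal series in $h$,*

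$$\mathcal D_h\sum_\delta h^\delta P_{\nu,j,\delta}=-\sum_\delta h^\delta P_{\nu,j-1,\delta}. \tag{17}$$

*The terms with $\delta=0$ form the Bessel mode*

$$\psi_\nu:=\sum_j\lambda^jP_{\nu,j,0}=\Gamma(1+\nu)\,(2/\sqrt\lambda)^\nu J_\nu(\sqrt\lambda\,r)\sin\nu\vartheta. \tag{18}$$

*If $\nu$ is not an integer, then*

$$P_{\nu,0,2\nu}=-\sigma_\nu r^{-\nu}\sin\nu\vartheta.$$

*If $\nu\ne1$, then*

$$P_{\nu,0,2}=\pm\tfrac1{24}\,\nu(\nu-1)(\nu-2)\,r^{\nu-2}\sin(4-\nu)\vartheta.$$

**Proof.** Group the terms of (12) by degree. This gives (16), and the explicit formulas follow from (11) and (13).

Since $U_{\nu,j}$ vanishes at the nodes on the sides, so does each term of its expansion. Next, apply $\Delta_1$ to (16) and use Taylor's formula. The result is an expansion of $-U_{\nu,j-1}$. Such expansions are unique, because the directions of distant nodes are dense in the sector. Comparing equal degrees gives (17). $\square$

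**Remark.** A general matching argument would have to allow logarithms. For example, at the angle $3\pi/2$ the first correction to $r^{2/3}$ has degree $-4/3$, which is also the degree of a harmonic function of the sector. Proposition 5 excludes all such resonances at once.

## 4. Constructing the complete expansion

### 4.1. Functions with expansions at the corners

Let $\mathcal A$ be the class of functions with the following two properties:

- They are smooth in $\Omega$ up to the open sides.
- At each corner they have a termwise differentiable asymptotic expansion, as $r\to0$, in homogeneous functions whose degrees tend to infinity.

A function of $\mathcal A$ is *flat* if all its corner expansions are zero.

Any collection of such series whose terms vanish on the sides is realized by a function of $\mathcal A$ that vanishes on the sides. Indeed, as in Borel's lemma, multiply the terms by radial cutoffs with rapidly shrinking supports and add them.

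We also need a standard regularity result.

**Proposition 6.** *Let $w\in H_0^1(\Omega)$, and let $(\Delta+\lambda)w$ be flat. Then $w\in\mathcal A$, and at each corner $w\sim\sum_{\nu\in\mathcal N_v}c_\nu\psi_\nu$ for some constants $c_\nu$.*

**Proof.** By Kondrat'ev's theorem [16, 17], $w$ is smooth up to the open sides and has a termwise differentiable expansion in terms $r^a(\log r)^kf(\vartheta)$.

The projection of $w$ on $\sin\nu\vartheta$ solves Bessel's equation with a flat right-hand side. Since its energy is finite, it is a multiple of $J_\nu(\sqrt\lambda r)$ plus a flat function. These projections determine all terms of the expansion. $\square$

### 4.2. The functional problem for the outer series

Let $\mathbf u_0$ be a column of $d$ real orthonormal eigenfunctions for $\lambda$. We look for formal series with exponents in $\mathcal E$:

$$\Lambda=\lambda I+\sum_{\gamma>0}h^\gamma\Lambda_\gamma,\qquad
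\mathbf u=\sum_\gamma h^\gamma\mathbf u_\gamma,\qquad
\mathbf c_\nu=\sum_\gamma h^\gamma\mathbf c_{\nu,\gamma}.$$

Here $\Lambda_\gamma$ are real $d\times d$ matrices. There is one column $\mathbf c_\nu$ for each corner and each $\nu\in\mathcal N_v$; the index $v$ is suppressed.

At a corner, form the series

$$\mathbf F=\sum_{\nu,j,\delta}h^\delta P_{\nu,j,\delta}\,\Lambda^j\mathbf c_\nu=\sum_{\beta,\gamma}h^\gamma\,\mathbf F_{\beta,\gamma}, \tag{19}$$

where $\mathbf F_{\beta,\gamma}$ is homogeneous of degree $\beta-\gamma$. The coefficient of $h^{\gamma'}$ in $\Lambda^j\mathbf c_\nu$ contributes to

$$\beta=\nu+2j+\gamma',\qquad\gamma=\delta+\gamma'.$$

Hence $\beta$ runs over a discrete set of positive numbers, and each $\mathbf F_{\beta,\gamma}$ is a finite sum. By (17), for any choice of $\Lambda$ and $\mathbf c_\nu$,

$$(\mathcal D_h+\Lambda)\mathbf F=0. \tag{20}$$

**Functional problem.** *Find $\Lambda$, $\mathbf u$ and $\mathbf c_\nu$ such that:*

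*a) the components of each $\mathbf u_\gamma$ belong to $\mathcal A$ and vanish on the sides;*

*b) $(\mathcal D_h+\Lambda)\mathbf u=0$ as a formal series in $h$;*

*c) at each corner, $\mathbf u_\gamma\sim\sum_\beta\mathbf F_{\beta,\gamma}$ as $r\to0$.*

**Proposition 7.** *The Functional problem has a solution.*

**Proof.** We use induction over $\gamma\in\mathcal E$. For $\gamma=0$, Proposition 6 supplies the constants $\mathbf c_{\nu,0}$.

Let all data of orders below $\gamma>0$ be known. At order $\gamma$, condition b) reads

$$(\Delta+\lambda)\mathbf u_\gamma=\mathbf f-\Lambda_\gamma\mathbf u_0,$$

where $\mathbf f$ is known and has components in $\mathcal A$. The coefficient of $h^\gamma$ in (19) is

$$\mathbf F'+\Lambda_\gamma\mathbf G+\sum_\nu\psi_\nu\mathbf c_{\nu,\gamma},\qquad
\mathbf G=\sum_\nu\frac{\partial\psi_\nu}{\partial\lambda}\,\mathbf c_{\nu,0},$$

where $\mathbf F'$ depends only on the known data.

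Use (20) with $\Lambda_\gamma=0$ and $\mathbf c_{\nu,\gamma}=0$. It shows that $(\Delta+\lambda)\mathbf F'$ is the corner expansion of $\mathbf f$. Differentiating $(\Delta+\lambda)\psi_\nu=0$ in $\lambda$ shows that $(\Delta+\lambda)\mathbf G$ is the corner expansion of $-\mathbf u_0$.

Choose functions $\widetilde{\mathbf F}$ and $\widetilde{\mathbf G}$ of class $\mathcal A$ that vanish on the sides and have the expansions $\mathbf F'$ and $\mathbf G$ at all corners. Put

$$\mathbf u_\gamma=\widetilde{\mathbf F}+\Lambda_\gamma\widetilde{\mathbf G}+\mathbf w.$$

The equation becomes

$$(\Delta+\lambda)\mathbf w=\bigl[\mathbf f-(\Delta+\lambda)\widetilde{\mathbf F}\bigr]-\Lambda_\gamma\bigl[\mathbf u_0+(\Delta+\lambda)\widetilde{\mathbf G}\bigr]. \tag{21}$$

Both brackets are flat. All terms of $\mathbf G$ have positive degree, so $\widetilde{\mathbf G}\in H^1_0$. By Green's formula,

$$\int_\Omega\bigl[\mathbf u_0+(\Delta+\lambda)\widetilde{\mathbf G}\bigr]\mathbf u_0^T=I.$$

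Thus exactly one matrix $\Lambda_\gamma$ makes the right-hand side of (21) orthogonal to the eigenspace. With this choice, (21) has a solution $\mathbf w\in H_0^1$. By Proposition 6, its corner expansions have the form $\sum\psi_\nu\mathbf c_{\nu,\gamma}$. This defines the remaining constants and gives c). $\square$

### 4.3. Building the discrete eigenvectors

At each corner, placed at the origin, define lattice functions $\mathbf V_\beta$ by

$$\sum_\beta h^\beta\mathbf V_\beta=\sum_{\nu,j}h^{\nu+2j}\,U_{\nu,j}\,\Lambda^j\mathbf c_\nu.$$

Each $\mathbf V_\beta$ is a finite combination of corner modes. By Subsection 3.4, it vanishes on the sides, and

$$\Delta_1\mathbf V_\beta+\sum_\gamma\Lambda_\gamma\mathbf V_{\beta-2-\gamma}=0,\qquad
\mathbf V_\beta\sim\sum_\gamma\mathbf F_{\beta,\gamma}\quad(r\to\infty). \tag{22}$$

Here $\Lambda_0=\lambda I$, and terms with inadmissible indices are zero.

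Fix a large $M$ and truncate:

$$\Lambda^{(M)}=\sum_{\gamma\le M}h^\gamma\Lambda_\gamma,\qquad
\mathbf u^{(M)}=\sum_{\gamma\le M}h^\gamma\mathbf u_\gamma,\qquad
\mathbf V^{(M)}(z)=\sum_{\beta\le M}h^\beta\mathbf V_\beta(z/h).$$

Let $r$ be the distance to the nearest corner. Take a radial cutoff $0\le\chi\le1$ that equals $1$ for $r\le\sqrt h$ and $0$ for $r\ge2\sqrt h$. On the mesh, put

$$\mathbf Y=\chi\mathbf V^{(M)}+(1-\chi)\mathbf u^{(M)}.$$

This function vanishes on $\partial\Omega$.

**Proposition 8.** *Uniformly over the nodes, $(\Delta_h+\Lambda^{(M)})\mathbf Y=O(h^{M/2-2})$ and $\mathbf Y-\mathbf u_0\to0$.*

**Proof.** Since all $\beta$ are positive and all $\gamma$ are nonnegative,

$$|\partial^k\mathbf u_\gamma|\le Cr^{-\gamma-k},\qquad|\mathbf V_\beta(z)|\le C(1+|z|)^\beta. \tag{23}$$

*Outer zone, $r\ge\sqrt h/2$.* The stencil of a node lies in the closed polygon, so Taylor's formula applies to $\Delta_h\mathbf u_\gamma$. By condition b), all terms of $(\Delta_h+\Lambda^{(M)})\mathbf u^{(M)}$ of order at most $M$ in $h$ cancel. By (23), each remaining term and each Taylor remainder is $O(h^\gamma r^{-\gamma-2})$ for some $\gamma>M$. This is $O(h^{M/2-1})$.

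*Inner zone, $r\le\sqrt h$.* By (22), the function $(\Delta_h+\Lambda^{(M)})\mathbf V^{(M)}$ is a finite sum of terms $h^{\beta+\gamma}\Lambda_\gamma\mathbf V_\beta(z/h)$ with $\beta+\gamma>M-2$. By (23), each is $O(h^{\gamma+\beta/2})=O(h^{M/2-1})$.

*Overlap, $\sqrt h/4\le r\le3\sqrt h$.* Compare both series with

$$\sum_{\beta,\gamma\le M}h^\gamma\mathbf F_{\beta,\gamma}(z).$$

By condition c), $\mathbf u^{(M)}$ differs from this sum by terms $O(h^\gamma r^{M-\gamma})$. By (22), $\mathbf V^{(M)}$ differs from it by terms $O(h^\beta(r/h)^{\beta-M})$. All these terms are $O(h^{M/2})$. Thus the cutoff changes the residual by $O(h^{M/2-2})$.

This proves the first claim. For the second, (23) gives $h^\gamma\mathbf u_\gamma=O(h^{\gamma/2})$ in the outer zone. For $r\le2\sqrt h$, both $\mathbf V^{(M)}$ and $\mathbf u_0$ tend to zero. $\square$

**Proof of Theorem 1.** Let $\Pi$ be the orthogonal projection onto the $d$ discrete eigenvectors whose eigenvalues tend to $\lambda$. By Proposition 1, the rest of the spectrum stays away from $\lambda$. Apply $1-\Pi$ to the residual estimate and use $\Lambda^{(M)}\to\lambda I$. This gives

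$$\|\mathbf Y-\Pi\mathbf Y\|_h=O(h^{M/2-2}). \tag{24}$$

By Proposition 8 and (24), the Gram matrix of the components of $\Pi\mathbf Y$ tends to $I$. So they form a basis of the range of $\Pi$. Applying $\Pi$ to the residual estimate gives

$$-\Delta_h\Pi\mathbf Y=\bigl(\Lambda^{(M)}+O(h^{M/2-2})\bigr)\Pi\mathbf Y.$$

Hence the $d$ eigenvalues $\lambda_h$ are those of a matrix $\Lambda^{(M)}+O(h^{M/2-2})$. Since $M$ is arbitrary, this proves a) and the first part of b).

By the Newton–Puiseux theorem, the roots of $\det(tI-\Lambda)$ are formal power series in a root of $h$. If the bounded coefficients of two monic polynomials of degree $d$ differ by $O(\eta)$, their roots can be paired within $O(\eta^{1/d})$. So the formal roots approximate the eigenvalues $\lambda_h$ to every order. They are therefore real, and, arranged in increasing order, they are the required expansions. $\square$

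## 5. Finding the first coefficients

Since $\mathbf u_\gamma$ and $\mathbf u_0$ vanish on the sides, Green's formula on $\Omega_\rho$ gives

$$\int_{\Omega_\rho}\bigl[(\Delta+\lambda)\mathbf u_\gamma\bigr]\mathbf u_0^T
=-\sum_v\int_{r=\rho}\bigl(\partial_r\mathbf u_\gamma\,\mathbf u_0^T-\mathbf u_\gamma\,\partial_r\mathbf u_0^T\bigr)\rho\,d\vartheta. \tag{25}$$

### 5.1. Proof of Theorem 2

The least positive element of $\mathcal E$ is $\gamma=2\nu<2$. At this order, condition b) is

$$(\Delta+\lambda)\mathbf u_\gamma=-\Lambda_\gamma\mathbf u_0.$$

In (19), the value $\delta=2\nu$ occurs only at the corners of angle $\omega$, and only for the first mode. By Proposition 5, at these corners

$$\mathbf u_0=\mathbf c_v\,r^\nu\sin\nu\vartheta+O(r^{2\nu}),\qquad
\mathbf u_\gamma=-\sigma_\nu\mathbf c_v\,r^{-\nu}\sin\nu\vartheta+O(r^\nu),$$

where $\mathbf c_v=\mathbf c_{\nu,0}$. At the other corners both functions are $O(r^\nu)$. All these estimates can be differentiated.

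Let $\rho\to0$ in (25). The left-hand side tends to $-\Lambda_\gamma$. A corner of angle $\omega$ contributes $-2\nu\sigma_\nu(\omega/2)\,\mathbf c_v\mathbf c_v^T$, and the other corners contribute nothing. Since $\nu\omega=\pi$,

$$\Lambda_{2\nu}=\pi\sigma_\nu\sum_{\omega_v=\omega}\mathbf c_v\mathbf c_v^T.$$

This proves (3) and its version for $d>1$.

The lowest eigenfunction is positive. Its projection on the positive function $\sin\nu\vartheta$ is then nonzero. This projection is $c_v$ times a Bessel function, so $c_v\ne0$. Finally, $\sigma_\nu>0$ for $0<\nu<1$. $\square$

### 5.2. Proof of Theorem 3

The angles are $\pi/2$ and $3\pi/2$, so $\mathcal E$ is contained in the semigroup generated by $4/3$ and $2$. The reflection formula for $\Gamma$ gives

$$\pi\sigma_{2/3}=\frac{\pi\,\Gamma(5/3)}{4\,\Gamma(1/3)}=\frac{\pi^2}{3\sqrt3\,\Gamma(1/3)^2}.$$

With Theorem 2, this is the first correction in (4).

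The number $2$ is not a sum of two positive elements of $\mathcal E$. Hence

$$(\Delta+\lambda)u_2=-D_2u_0-\Lambda_2u_0.$$

By (19) and Proposition 5, $u_2=O(r^2)$ at a convex corner. At a reentrant corner, for some constants $A$ and $B$,

$$u_2=Ar^{-4/3}\sin\tfrac{10}3\vartheta+Br^{-2/3}\sin\tfrac83\vartheta+O(r^{2/3}).$$

The projections of $u_0$ on these two sines are $O(r^{10/3})$ and $O(r^{8/3})$, respectively. So the right-hand side of (25) tends to zero, and

$$\Lambda_2=-\lim_{\rho\to0}\int_{\Omega_\rho}u_0D_2u_0.$$

Since $D_2=(\partial_x^4+\partial_y^4)/12$, formula (4) follows.

We turn to (5). The nodes $z_v$ have $\vartheta=\pi/2$ or $\pi$. By (10) and the rotation rule in the proof of Proposition 3, $U_{2/3,0}$ equals $\frac{\sqrt3}2\Gamma(5/3)$ at both corresponding lattice points. The two smallest values of $\beta$ are $2/3$ and $4/3$. Thus

$$Y(z_v)=\tfrac{\sqrt3}2\,\Gamma(5/3)\,c_v\,h^{2/3}+O(h^{4/3}).$$

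In the outer zone, (23) gives $Y-u_0=O(h^{2/3})$. The zone $r\le2\sqrt h$ has area $O(h)$, and there both $Y$ and $u_0$ are $O(h^{1/3})$. Also, $u_0^2$ is Lipschitz, so $\|u_0\|_h=1+O(h)$. Hence $\|Y\|_h=1+O(h^{2/3})$.

For any mesh function, $\max|f|\le h^{-1}\|f\|_h$. Taking $M$ large in (24), we obtain

$$u_h(z_v)^2=\tfrac34\,\Gamma(5/3)^2\,c_v^2\,h^{4/3}+O(h^2).$$

Since $\Gamma(1/3)\Gamma(5/3)=4\pi/(3\sqrt3)$, we have

$$\pi\sigma_{2/3}=\tfrac{\sqrt3}4\cdot\tfrac34\,\Gamma(5/3)^2.$$

Now (5) follows from (4). $\square$

## 6. Numerical examples

The following checks can be done by hand. They are not used in the proofs.

### 6.1. The reentrant right angle

Here $\sigma_{2/3}\approx0.084245$, and the coefficient $\pi\sigma_{2/3}$ in (4) is approximately $0.26466$. On the axes and diagonals, (12) predicts

$$\Gamma(5/3)\,|b_{2/3}(z;0)|\approx r^{2/3}-\sigma_{2/3}\,r^{-2/3}-\tfrac1{81}\,r^{-4/3}\cos4\theta.$$

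The exact values are obtained from (9) by residues.

| $z$ | exact value | decimal | prediction | $r^{2/3}$ alone |
|---|---|---|---|---|
| $1$ | $\Gamma(5/3)$ | 0.9027 | 0.9034 | 1.0000 |
| $1+i$ | $\frac43\Gamma(5/3)$ | 1.2037 | 1.2008 | 1.2599 |
| $2$ | $(4-4/\sqrt3)\,\Gamma(5/3)$ | 1.5262 | 1.5294 | 1.5874 |
| $2+2i$ | $\frac{176}{81}\Gamma(5/3)$ | 1.9615 | 1.9610 | 2.0000 |

### 6.2. The slit

Formula (2) gives $\sigma_{1/2}=\sqrt2/8$. For a slit along an axis, the lattice problem can also be solved by the Wiener–Hopf method. The values $u_m$ of the positive harmonic function on the continuation of the slit satisfy, up to a constant factor,

$$\sum_{m\ge1}u_mt^{m-1}=(1-t)^{-3/2}\bigl(1-(3-2\sqrt2)\,t\bigr)^{-1/2}.$$

Hence $u_m$ is proportional to $m^{1/2}-(\sqrt2/8)\,m^{-1/2}+\dots$, in agreement with (13).

## 7. Conclusion

The expansion of a discrete eigenvalue is obtained in the following steps.

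1. The angles of the polygon determine the exponents $\mathcal E$.
2. At each corner, the Sommerfeld integral (9) gives the exact lattice modes (14).
3. Their far fields (12) prescribe the singularities of the outer terms.
4. The outer terms and the coefficients $\Lambda_\gamma$ are found one by one from (21).
5. Green's formula (25) gives the first coefficients in the forms (3) and (4).

For a simple eigenvalue, Richardson extrapolation with the exponents $\mathcal E$ is therefore valid to every order. For the L-shaped membrane these are the exponents found empirically in [7].

## Appendix 1. Proof of Proposition 4

**Splitting the contour.** By (8), the coefficient of $\epsilon^j$ in $e_z$ is $e_z^0R_j$. Here $R_j$ is a polynomial in $z,\bar z,s^{\pm1}$ whose monomials have degree at most $2j$. The only poles of $e_z^0R_j$ in $\mathbb C^*$ are on the unit circle. So the radii of the two arcs of $\mathcal C_z$ can be changed to $1/r$ and $r$.

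Cut the contour at $|s|=1$. The inner part is a truncated Hankel loop along the ray $s=-te^{-i\theta}$, $t>0$. Denote its contribution to $b_{\mu,j}$ by $I_{\mu,j}(z)$.

The substitution $s\to1/s$ turns the outer part into the inner part for $\bar z$. By (7), and since $ds/s$ changes sign,

$$b_{\mu,j}(z)=I_{\mu,j}(z)-8^{-\mu}I_{-\mu,j}(\bar z).$$

The polynomials $g_{j,l}$ are real, so $\phi_{-\mu,j,l}(\bar z)=\overline{\phi_{-\mu,j,l}(z)}$. It remains to prove that $I_{\mu,j}\sim\sum_l\phi_{\mu,j,l}$ for every real $\mu$.

**Decay along the ray.** Choose $\rho_1\in\{\pm\alpha\}$ and $\rho_2\in\{\pm\bar\alpha\}$ so that $a_k=\cos(\arg\rho_k-\theta)\ge0$. Then $a_1^2+a_2^2=1$, and

$$e_z^0(s)=\prod_{k=1,2}\left(\frac{1+\rho_ks}{1-\rho_ks}\right)^{\sqrt2\,ra_k}.$$

On the ray,

$$\left|\frac{1+\rho_ks}{1-\rho_ks}\right|^2=\frac{1-2ta_k+t^2}{1+2ta_k+t^2}\le\exp\left(-\frac{4ta_k}{1+t^2}\right).$$

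Therefore

$$|e_z^0(s)|\le\exp\left(-\frac{\sqrt8\,rt}{1+t^2}\right).$$

The part $r^{-1/2}\le t\le1$ of the loop thus contributes less than any power of $1/r$.

**Expansion near the origin.** Let $1/r\le|s|\le r^{-1/2}$. By (8), the $g_{0,l}$ are the Taylor coefficients in an auxiliary variable $\tau$ of

$$\exp\sum_{l\ge1}\frac{2\,p_{2l+1}}{2l+1}\,s^{2l+1}\tau^l.$$

On the circle $|\tau|=T=(4r|s|^3)^{-1}$ this function is bounded by an absolute constant, because $|p_k|=\sqrt2\,r$ and $T|s|^2\le1/4$. Also $T\ge2$ for large $r$. Cauchy's estimate at $\tau=1$ gives

$$e_z^0=e^{\sqrt8zs}\Bigl(\sum_{l<L}g_{0,l}+O\bigl(r^{-2L}|rs|^{3L}\bigr)\Bigr).$$

On the loop, $|e^{\sqrt8zs}|\le Ce^{-r|s|}$ and $|R_j|\le Cr^{2j}|rs|^{C}$. After the change of variable $s\to s/r$, the remainder contributes $O(r^{\mu+2j-2L})$.

In each retained term the loop can be extended to infinity, with an error smaller than any power of $1/r$. Finally, $R_j\sum_lg_{0,l}=\sum_lg_{j,l}$ as formal series, and Hankel's formula turns $g_{j,l}$ into $\phi_{\mu,j,l}$. Since $L$ is arbitrary and all estimates are uniform for bounded $\theta$, the proof is complete. $\square$

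## Appendix 2. Proof of Proposition 1

Cut each mesh square by a diagonal, following $\partial\Omega$ wherever the boundary crosses the square. For a mesh function $u$ vanishing outside $\Omega$, let $\hat u\in H_0^1(\Omega)$ be its piecewise linear interpolant. Summing over the right triangles gives

$$\int|\nabla\hat u|^2=\langle-\Delta_hu,u\rangle_h.$$

Comparing $\hat u$ with the piecewise constant extension of $u$ gives

$$\bigl|\,\|\hat u\|_{L^2}-\|u\|_h\bigr|\le Ch\,\|\nabla\hat u\|_{L^2}.$$

Approximate the first $k$ eigenfunctions in $H_0^1$ by smooth compactly supported functions, and restrict these to the mesh. By the min–max principle, the upper limit of the $k$-th discrete eigenvalue is at most the $k$-th Dirichlet eigenvalue.

Conversely, interpolate the first $k$ discrete eigenvectors. Their energies are bounded, so the two displayed relations and the min–max principle give the opposite inequality for the lower limit. $\square$
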